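\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\QQ}{\mathbb{Q}}

\title{Cones over smooth cubic surfaces\\ and monomial valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short elementary proof of the theorem of Cheltsov, Park and Won that
a smooth cubic surface has no anticanonical polar cylinder, so that every
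$\mathbb{G}_a$-action on its affine cone is trivial. The argument treats del
Pezzo surfaces of degrees $1$, $2$ and $3$ together, and also recovers the
description of their non-log canonical anticanonical $\QQ$-divisors.

\medskip\noindent\textbf{Keywords.} affine cone, cubic surface, cylinder,
$\mathbb{G}_a$-action, monomial valuation.
\end{abstract}

The ground field $\Bbbk$ is algebraically closed and has characteristic zero.

\section{Introduction}

In 2003, H.~Flenner and M.~Zaidenberg asked whether the additive group
$\mathbb{G}_a$ can act non-trivially on the cone over the Fermat cubic surface
(\cite[Question~2.22]{FZ}). The question makes sense for every smooth del Pezzo
surface $S$ of degree $d=K_S^2$ and its anticanonical cone
$$
\hat S=\operatorname{Spec}\bigoplus_{n\geqslant 0}H^0\big(S,\mathcal{O}_S(-nK_S)\big),
$$
which for $d=3$ is the usual cone in $\mathbb{A}^4$ over a cubic surface.
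T.~Kishimoto, Yu.~Prokhorov and M.~Zaidenberg turned it into a question about
$S$ itself.

\begin{definition}[\cite{KPZ11}]
A $\QQ$-divisor $D$ on $S$ is \emph{anticanonical} if $D\sim_{\QQ}-K_S$. If $D$
is effective and anticanonical, and $S\setminus\Supp(D)\cong Z\times\mathbb{A}^1$
for an affine curve $Z$, then $S\setminus\Supp(D)$ is called a
\emph{$(-K_S)$-polar cylinder}.
\end{definition}

They proved that $\hat S$ has a non-trivial $\mathbb{G}_a$-action if and only if
$S$ has a $(-K_S)$-polar cylinder (\cite[Corollary~3.2]{KPZ13}). They also
showed that such cylinders exist for $d\geqslant 4$ (\cite[Theorem~3.19]{KPZ11})
and do not exist for $d\leqslant 2$ (\cite{KPZ14}). I.~Cheltsov, J.~Park and
J.~Won settled the case $d=3$ (\cite[Theorem~1.7]{CPW}). The purpose of this
article is to give a simpler proof of their theorem, which covers the lower
degrees at the same time.

\begin{theorem}\label{theorem:main}
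A smooth del Pezzo surface $S$ of degree $d\leqslant 3$, in particular a smooth
cubic surface, has no $(-K_S)$-polar cylinder.
\end{theorem}

By the criterion just quoted, this answers the question of Flenner and
Zaidenberg.

\begin{corollary}
Every $\mathbb{G}_a$-action on the affine cone over a smooth cubic surface is
trivial. This applies to the threefold $x^3+y^3+z^3+w^3=0$ in $\mathbb{A}^4$.
\end{corollary}

As in \cite{CPW}, cylinders are excluded through the singularities of their
boundaries. The link is the following lemma, which goes back to \cite{KPZ11}
and \cite{KPZ14} (cf.\ \cite[Appendix~A]{CPW}). A short proof is given in
Appendix~\ref{sec:appendix}.

\begin{lemma}\label{lemma:cylinder}
Let $S\setminus\Supp(D)$ be a $(-K_S)$-polar cylinder. Then $D$ has at least
$10-d$ components. Moreover, there is a point $P\in S$ such that $(S,D')$ is not
log canonical at $P$ whenever $D'$ is an effective anticanonical $\QQ$-divisor
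with $\Supp(D')\subseteq\Supp(D)$.
\end{lemma}

The difficulty lies in the next statement, which is \cite[Theorem~1.12]{CPW}.
We reprove it in full.

\begin{theorem}\label{theorem:technical}
Assume that $d\leqslant 3$. Let $D$ be an effective anticanonical $\QQ$-divisor
on $S$, and let $P$ be a point where $(S,D)$ is not log canonical. Then $(S,T)$
fails to be log canonical at $P$ for exactly one curve $T\in|-K_S|$, and this
curve lies in $\Supp(D)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Suppose that $S\setminus\Supp(D)$ is a $(-K_S)$-polar cylinder. Take $P$ from
Lemma~\ref{lemma:cylinder} and $T$ from Theorem~\ref{theorem:technical}. Then
$D\ne T$, since $D$ has at least seven components and $T$ has at most three.
Lemma~\ref{lemma:subtract} below gives an effective anticanonical $\QQ$-divisor
$D'$ whose support lies in $\Supp(D)$ and does not contain $T$. By
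Lemma~\ref{lemma:cylinder}, the pair $(S,D')$ is not log canonical at $P$. This
contradicts Theorem~\ref{theorem:technical}.
\end{proof}

For cubic surfaces, the proof of Theorem~\ref{theorem:technical} in \cite{CPW}
runs through six types of tangent hyperplane sections at $P$. It uses blow ups,
inversion of adjunction, a separate study of nodal del Pezzo surfaces of
degree~$2$, and an infinite descent by Geiser involutions. Cheltsov later
replaced the descent by a local inequality, proved by induction on blow ups
(\cite[Theorem~13]{Ch}). We refer to the survey \cite{CPPZ} for an account of
the subject; for the special case of the Fermat cubic, it also points to an
algebraic proof in \cite{DFM}.

Our argument needs none of these tools. On a smooth surface, failure of log
canonicity is always detected by a monomial valuation $v$. This classical local
fact is reproved in Section~\ref{sec:preliminaries}. The new step, carried out
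in Section~\ref{sec:del-Pezzo}, is to replace the tangent section by \emph{an
anticanonical curve on which $v$ is largest}. A dimension count bounds this
value from below, and intersecting with the components of the curve finishes the
proof. All intersection numbers are computed on $S$ itself, and only textbook
facts are used without proof.

\section{Preliminaries}\label{sec:preliminaries}

Let $S$ be a smooth projective surface and let $D$ be an effective $\QQ$-divisor
on it. The value of a valuation on $D$ means $\frac1n$ times its value on a
local equation of $nD$, where $nD$ is integral.

A prime divisor $E$ on a smooth surface birational to $S$ gives a valuation
$\ord_E$, whose centre on $S$ is a curve or a point. Its log discrepancy is
$$
A(E)=1+\ord_E(dx\wedge dy),
$$
where $x,y$ are any local parameters at a point of the centre. The pair $(S,D)$
is \emph{log canonical} at $P$ if $\ord_E(D)\leqslant A(E)$ for every $E$ whose
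centre contains $P$. This condition is preserved by convex combinations of
divisors, and it holds for a reduced curve that is smooth at $P$.

\begin{definition}
Let $x,y$ be local parameters at $P$ and let $t\geqslant 1$ be a rational
number. The \emph{monomial valuation with weights $(1,t)$} is defined on
$\mathcal{O}_{S,P}\subset\Bbbk[[x,y]]$ by
$$
v\Big(\sum c_{ij}x^iy^j\Big)=\min\{\,i+tj \mid c_{ij}\ne 0\,\}.
$$
\end{definition}

Clearly $v(C)\geqslant\mult_P(C)$ for every curve $C$. Looking at linear terms,
we see that $v(C)\leqslant t$ if $C$ is smooth at $P$, and that $v$ equals $1$
on at least one of any two smooth curves that meet transversally at $P$. The
following weighted B\'ezout inequality is well known.

\begin{lemma}\label{lemma:Bezout}
If $F$ and $G$ are effective $\QQ$-divisors without common components, then
$F\cdot G\geqslant v(F)v(G)/t$.
\end{lemma}

\begin{proof}
We may assume that $F$ and $G$ are integral. Write $t=s/r$ with positive
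integers $r,s$, and substitute $x=X^r$, $y=Y^s$. The local equations acquire
multiplicities $rv(F)$ and $rv(G)$. Their local intersection number is
multiplied by $rs$, since $\Bbbk[[X,Y]]$ is free of rank $rs$ over
$\Bbbk[[x,y]]$. Hence $rs\,(F\cdot G)_P\geqslant r^2v(F)v(G)$.
\end{proof}

The next lemma is essentially due to A.~Varchenko (\cite{Va}; see
\cite[Theorem~6.40]{KSC} and \cite{Pa}). Weights have been used before to bound
log canonical thresholds on del Pezzo surfaces, for instance in \cite{PW} and
\cite{JZ}. Our proof borrows the differentiation trick of I.~Shestakov and
U.~Umirbaev (\cite{SU}), in the form given by S.~V\'en\'ereau (\cite{Ve}).

\begin{lemma}\label{lemma:monomial}
If $(S,D)$ is not log canonical, then $v(D)>1+t$ for some monomial valuation $v$
with weights $(1,t)$ at some point of $S$.
\end{lemma}

\begin{proof}
If a component of $D$ has coefficient greater than $1$, let $y$ be its equation
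at a smooth point and take $t$ large. Otherwise, there is a divisor $E$ whose
centre is a point $P$ and for which $\nu(D)>A$, where $\nu=\ord_E$ and $A=A(E)$.
For non-zero $g\in\mathcal{O}_{S,P}$, the logarithmic form
$\frac{dx}{x}\wedge\frac{dg}{g}=\frac{\partial_yg}{xg}\,dx\wedge dy$ has at most
a simple pole along $E$. This means that
\begin{equation}\label{eq:derivative}
\nu(g)\leqslant\nu(\partial_yg)+A-\nu(x).
\end{equation}
In particular, $\nu(x)+\nu(y)\leqslant A$. We may therefore choose the
parameters $x,y$ so that the integers $p=\nu(x)\leqslant q=\nu(y)$ have the
largest possible sum. Put $t=q/p$ and write $t=s/r$ in lowest terms. Give $x$
and $y$ the weights $p$ and $q$. The lowest weight part of $g$ then has weight
$pv(g)$, and $\nu(g)\geqslant pv(g)$.

A weighted homogeneous polynomial is a product of a monomial and of irreducible
binomials $y^r-cx^s$ with $c\ne 0$. At most one such binomial $\phi$ satisfies
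$\nu(\phi)>rq$, because the difference of two of them has value $sp=rq$.
Consequently, $\nu(g)=pv(g)$ unless $\phi$ exists and divides the lowest weight
part of $g$. If $\phi$ exists, then $r\geqslant 2$; otherwise $x,\phi$ would be
parameters with a larger sum of values.

Let $f$ be a local equation of $nD$, let $f_0$ be its lowest weight part, and
let $e$ be the weight of $f_0$. Let $m$ be the exponent of $\phi$ in $f_0$, with
$m=0$ if there is no $\phi$. Suppose that $v(D)\leqslant 1+t$, that is,
$e\leqslant n(p+q)$. Since $m(p+q)\leqslant mrq\leqslant e$, we have
$m\leqslant n$. The polynomial $\partial_y^mf_0$ is non-zero and not divisible
by $\phi$, so $\nu(\partial_y^mf)=e-mq$. Applying \eqref{eq:derivative} $m$
times, we get
$$
n\nu(D)=\nu(f)\leqslant e+m(A-p-q)\leqslant n(p+q)+n(A-p-q)=nA,
$$
contrary to the choice of $E$.
\end{proof}

From now on, $S$ is a smooth del Pezzo surface of degree $d\leqslant 3$. Recall
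that $h^0(-K_S)=d+1$. A \emph{line} is a $(-1)$-curve, and a \emph{conic} is a
smooth rational curve of self-intersection $0$. Every member of $|-K_S|$ is
reduced. A reducible member consists of two lines if $d=2$, and of a line and a
conic or of three coplanar lines if $d=3$; there is none if $d=1$. We also need
the subtraction used in \cite[Lemma~2.2]{CPW}.

\begin{lemma}\label{lemma:subtract}
Let $D$ be an effective anticanonical $\QQ$-divisor whose support contains a
curve $T\in|-K_S|$, and assume that $D\ne T$. Then $D=\mu T+(1-\mu)D'$, where
$0<\mu<1$ and $D'$ is an effective anticanonical $\QQ$-divisor whose support
does not contain $T$.
\end{lemma}

\begin{proof}
Let $\mu$ be the least coefficient in $D$ of a component of $T$. The divisor
$D-\mu T$ is effective and has degree $(1-\mu)d$. As $D\ne T$, this gives
$\mu<1$. Put $D'=(D-\mu T)/(1-\mu)$.
\end{proof}

\section{Del Pezzo surfaces of degree at most $3$}\label{sec:del-Pezzo}

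At the end of this section we deduce Theorem~\ref{theorem:technical} from the
following statement.

\begin{proposition}\label{proposition:key}
If the support of an effective anticanonical $\QQ$-divisor $D$ on $S$ contains
no member of $|-K_S|$, then $(S,D)$ is log canonical.
\end{proposition}

Let $D$ be a counterexample. By Lemma~\ref{lemma:monomial}, there is a monomial
valuation $v$ with weights $(1,t)$ at a point $P$ such that $v(D)>1+t$. Observe
that
\begin{equation}\label{eq:lines}
\text{every line through $P$ lies in $\Supp(D)$.}
\end{equation}
Indeed, for a line $L$ violating this, Lemma~\ref{lemma:Bezout} would give
$1=D\cdot L\geqslant v(D)/t>1$.

Sections with distinct values of $v$ are linearly independent, so $v$ takes
finitely many values on $|-K_S|$. Choose $H\in|-K_S|$ for which $h=v(H)$ is
largest.

\begin{lemma}\label{lemma:H}
We have $h\geqslant\min\{d,t\}$ and $h\geqslant d-1$. Moreover, one of the
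following holds:
\begin{enumerate}
\item[\textup{(a)}] $H$ is irreducible;
\item[\textup{(b)}] $H=C+N$, where $C$ is a line or a conic and $N$ is a line
that misses $P$;
\item[\textup{(c)}] $d=3$, and $H$ is reducible and singular at $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Trivialise $-K_S$ near $P$. Since $h^0(-K_S)=d+1$, some non-zero section
involves none of the monomials $1,x,\ldots,x^{d-1}$. Hence
$h\geqslant\min\{d,t\}\geqslant 1$. If $d=3$, the tangent hyperplane section
$T_P$ is singular at $P$, so $h\geqslant v(T_P)\geqslant 2$.

Let $H$ be reducible. If $d=2$, then one of its two lines is not in $\Supp(D)$,
and \eqref{eq:lines} gives (b). Let $d=3$ and let $H$ be smooth at $P$. If its
component through $P$ were a line $L$, then $T_P$ would contain $L$ and another
curve through $P$, whence $v(T_P)>v(L)=h$. So this component is a conic, and we
are again in case (b).
\end{proof}

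Write $D=\Delta+\Omega$, where $\Delta$ is supported on $H$ and $\Omega$ has no
component in common with $H$. By assumption, some component of $H$ does not
occur in $\Delta$. Put $w=v(\Omega)/t$. The inequality $v(D)>1+t$ becomes
\begin{equation}\label{eq:main}
1<v(\Delta)+t(w-1),
\end{equation}
and Lemma~\ref{lemma:Bezout} says that
\begin{equation}\label{eq:Bezout}
v(G)\,w\leqslant\Omega\cdot G\quad\text{for every effective divisor $G$
supported on $H$.}
\end{equation}
In particular, $hw\leqslant\Omega\cdot H\leqslant d$. Thus $w>1$ forces $h<d$,
and Lemma~\ref{lemma:H} shows that
\begin{equation}\label{eq:t-h}
t\leqslant h\quad\text{if }w>1.
\end{equation}
We now rule out the three cases.

\begin{lemma}\label{lemma:a}
Case \textup{(a)} is impossible.
\end{lemma}

\begin{proof}
Here $\Delta=0$, so $w>1$ by \eqref{eq:main}. Then \eqref{eq:t-h} gives
\[
1<t(w-1)\leqslant hw-h\leqslant d-h\leqslant 1.\qedhere
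\]
\end{proof}

\begin{lemma}\label{lemma:b}
Case \textup{(b)} is impossible.
\end{lemma}

\begin{proof}
We have $D\cdot C=d-1$, $C^2=d-3$ and $C\cdot N=2$. Let $a$ be the coefficient
of $C$ in $D$. If $a>0$, then $N$ does not occur in $D$, so
$1=D\cdot N\geqslant 2a$. Hence $a\leqslant\frac12$ in any case. Since $v(C)=h$,
\eqref{eq:Bezout} gives
$$
hw\leqslant\Omega\cdot C\leqslant d-1+a(3-d)\leqslant\frac{d+1}{2}.
$$
The curve $C$ is smooth, so $h\leqslant t$. Together with \eqref{eq:t-h}, this
shows that $t(w-1)\leqslant h(w-1)$ whatever the sign of $w-1$. Now
\eqref{eq:main} yields
\[
1<ah+hw-h\leqslant\frac{d+1-h}{2}\leqslant 1.\qedhere
\]
\end{proof}

\begin{lemma}\label{lemma:c}
Case \textup{(c)} is impossible.
\end{lemma}

\begin{proof}
Suppose first that $H$ consists of three lines $L$, $M$, $N$ with
$P\in L\cap M$. We may assume that $v(M)=1$. By \eqref{eq:lines}, the component
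missing from $D$ is $N$. So $\Delta=aL+bM$ and $a+b\leqslant D\cdot N=1$. The
other possibility is that $H$ consists of a line $L$ and a conic $C$, both
through $P$. Then the missing component is $C$, so $\Delta=aL$ and
$2a\leqslant D\cdot C=2$; here we put $b=0$.

Let $\lambda=v(L)$. In both situations we have
$$
a+b\leqslant 1,\qquad v(\Delta)=a\lambda+b,\qquad
1\leqslant\lambda\leqslant t,\qquad v(H-L)=h-\lambda\geqslant 1.
$$
Applying \eqref{eq:Bezout} to $L$, $H-L$ and $H$, we obtain
$$
\lambda w\leqslant 1+a-b,\qquad w\leqslant 2-2a,\qquad hw\leqslant 3-a-b.
$$
If $w\leqslant 1$, we may replace $t$ by $\lambda$ in \eqref{eq:main}, which
gives
$$
1<b+\lambda(a+w-1)\leqslant b+\frac{\lambda w}{2}
\leqslant\frac{1+a+b}{2}\leqslant 1.
$$
If $w>1$, then \eqref{eq:t-h} allows us to replace $t$ by $h$, which gives
\[
1<a\lambda+b+hw-h\leqslant a\lambda+2-a-\lambda
=1-(1-a)(\lambda-1)\leqslant 1.\qedhere
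\]
\end{proof}

\begin{remark}
The estimate for $w\leqslant 1$ is a monomial counterpart of Cheltsov's local
inequality \cite[Theorem~13]{Ch}.
\end{remark}

Lemmas~\ref{lemma:H}--\ref{lemma:c} prove Proposition~\ref{proposition:key}.

\begin{proof}[Proof of Theorem~\ref{theorem:technical}]
Consider the effective anticanonical $\QQ$-divisors $D_0$ supported in
$\Supp(D)$ for which $(S,D_0)$ is not log canonical at $P$, and choose one with
the fewest components. By Proposition~\ref{proposition:key}, its support
contains a curve $T\in|-K_S|$. Suppose that $(S,T)$ is log canonical at $P$.
Then $D_0\ne T$, and Lemma~\ref{lemma:subtract} gives $D_0=\mu T+(1-\mu)D'$,
where $D'$ has fewer components than $D_0$. By convexity, $(S,D')$ is not log
canonical at $P$, against the choice of $D_0$. So $(S,T)$ is not log canonical
at $P$.

Any member of $|-K_S|$ with this property is singular at $P$, because it is
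reduced. For $d=3$, it must therefore be the tangent hyperplane section. For
$d\leqslant 2$, distinct members have no common component, since linearly
equivalent lines coincide. If two of them were singular at $P$, their
intersection number $d$ would be at least $4$. Hence $T$ is unique.
\end{proof}

\appendix
\section{Appendix}\label{sec:appendix}

\begin{proof}[Proof of Lemma~\ref{lemma:cylinder}]
Let $U=S\setminus\Supp(D)\cong Z\times\mathbb{A}^1$. The smooth affine curve $Z$
is dominated by a rational surface, so it is an open subset of $\mathbb{A}^1$.
Thus $U$ is an open subset of $\mathbb{A}^2$ and $\Pic(U)=0$. The components of
$D$ therefore generate $\Pic(S)$, which has rank $10-d$.

Let $z$ and $u$ be the coordinates on $Z$ and $\mathbb{A}^1$. Let $E$ be the
curve $u=\infty$ on $\mathbb{P}^1\times\mathbb{P}^1\supset U$, and let $P$ be a
point of its centre on $S$. Given $D'$, choose $n>0$ and a rational
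$n$-canonical form $\theta$ on $S$ with divisor $-nD'$. It has no zeros or poles
on $U$, and every invertible function on $U$ comes from $Z$. Hence
$$
\theta=g(z)\,(dz\wedge du)^{\otimes n}
$$
for a non-zero rational function $g$, and so $\ord_E(\theta)=-2n$. On the other
hand, if $x,y$ are local parameters at $P$, then
$\theta=f^{-1}(dx\wedge dy)^{\otimes n}$ for a local equation $f$ of $nD'$. This
gives $\ord_E(\theta)=n\big(A(E)-1-\ord_E(D')\big)$. Comparing the two values,
we find $\ord_E(D')=A(E)+1$, so $(S,D')$ is not log canonical at $P$.
\end{proof}

\end{document}
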